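\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\g{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fc{{\mathfrak c}}
\def\fl{{\mathfrak l}}
\def\fu{{\mathfrak u}}
\def\fs{{\mathfrak s}}
\def\fz{{\mathfrak z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cJ{{\mathcal J}}
\def\reg{{\rm reg}}
\def\Lie{\mathop{\rm Lie}\nolimits}
\def\Spec{\mathop{\rm Spec}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\SO{\mathop{\rm SO}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}

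\title{Cameral data for cyclic Higgs bundles of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a cameral description of the regular locus in the generic fibre of the Hitchin map attached to an arbitrary periodically graded complex reductive Lie algebra.
No assumption is made on the generic stabilizer, which may be non-commutative, disconnected or non-reductive.
The description rests on a uniform normal form along the discriminant.
We deduce a criterion for the existence of Higgs bundles with prescribed local types and a formula for the dimension of their moduli.
For stable gradings the description covers the whole generic fibre, which is finite.
\end{abstract}

\section{Introduction}

A Higgs bundle is usually studied on a branched cover of the base curve over which the Higgs field can be diagonalized.
For a reductive group this is the cameral cover, and a generic fibre of the Hitchin map is described by torus bundles on it which are equivariant for the Weyl group \cite{hitchin,faltings,dg,ngo}.
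Both the Hitchin map and the cameral cover make sense for the representations which come from periodic gradings.
Let $G$ be a connected complex reductive group and let $\theta$ be an automorphism of $G$ of finite order $m$.
Fix a primitive $m$-th root of unity $\zeta$, and let $\g(i)$ be the $\zeta^i$-eigenspace of $d\theta$ on $\g=\Lie(G)$.
Put $K=(G^\theta)^\circ$ and $V=\g(1)$.
Let $\fc\subset V$ be a Cartan subspace, of dimension $r$, and let $W=N_K(\fc)/Z_K(\fc)$.
By a theorem of Vinberg \cite{vin}, the quotient map
$$\pi:V\rightarrow B=\Spec\C[V]^K=\fc/W$$
is a flat morphism onto an affine space of dimension $r$.

Let $X$ be a smooth connected projective curve of genus $g$ and let $\cL$ be a line bundle on $X$.
A {\it cyclic Higgs bundle} is a pair $(E,\varphi)$, where $E$ is a principal $K$-bundle and $\varphi$ is a section of $E(V)\otimes\cL$.
The Hitchin map sends $(E,\varphi)$ to $a=\pi(\varphi)$, a section of the twist $B_\cL$ of $B$ by $\cL$.
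We write $\cM_a$ for its fibre over $a$, regarded as a stack.
We write $\cM_a^\reg$ for the open substack on which every value of $\varphi$ is {\it regular}, that is, has a $K$-orbit of maximal dimension.
For $m>1$ the closest results on these fibres are the following.

 - For involutions, Garc\'ia-Prada and Pe\'on-Nieto \cite{gppn} gave a cameral description of the regular locus in the quasi-split case.
Hameister and Morrissey \cite{hm} described the quotient of the set of regular elements for all symmetric pairs.

 - For involutions which are not quasi-split, non-abelian data were found by Hitchin and Schaposnik \cite{hs}.
See \cite{fruh,upq} for recent work.

 - For inner automorphisms of $\GL_n$ of any order, Lee and Pe\'on-Nieto \cite{lpn} established a spectral correspondence.

The study of the Hitchin fibration for general $G$ and $m>2$ is proposed by Garc\'ia-Prada in \cite[\S 5]{gp}, where further work on a class of quasi-split pairs with abelian generic fibres is announced.
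To our knowledge no description for general $\theta$ has appeared.
Our purpose is to give one.

Three difficulties arise when $m>2$.
A generic element of $V$ need not be semisimple, so its stabilizer need not be reductive.
A regular element need not be a smooth point of $\pi$, and the stabilizers of regular elements need not form a flat family.
Finally, the gradings of rank one, which govern what happens at the branch points, are numerous and occur in every type up to $E_8$.

We deal with all three by means of one normal form.
A generic element of $V$ is conjugate to $c+u_0$, where $c\in\fc$ and $u_0$ is a fixed nilpotent element commuting with $\fc$.
We denote its stabilizer in $K$ by $S$.
The kernels of the non-zero weights of $\fc$ on $\g$ will be called {\it walls}, and their image $\Delta\subset B$ the {\it discriminant}.
A {\it local type} over a point of $B$ is the open orbit in a generically reduced component of the fibre of $\pi$.

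\begin{lemma}\label{introform}
Let $b\in\fc$ lie on exactly one wall, let $d$ be the order of its stabilizer in $W$ and let $\tau$ be a local type over $\pi(b)$.
There exist $e,v\in V$, $c_1\in\fc$ and a cocharacter $h$ of $K$ fixing the wall pointwise, such that $b+e\in\tau$ and
$$h(s)\cdot(b+e+s^{2d}v)=b+s^2(c_1+u_0)\quad\mbox{for all }s\in\C^\times.$$
\end{lemma}

The weights $n_1,\ldots,n_{\dim S}$ of $h$ on the centralizer of $b+e$ in $\g(0)$ are non-negative integers.
We call them the {\it exponents} of $\tau$.

Suppose that $a$ is transversal to $\Delta$ (Definition \ref{transversal}), and let $D\subset X$ be the set of points at which it meets $\Delta$.
Let $\cX$ be the orbicurve obtained by giving each $x\in D$ the isotropy group $\mu_{2d_x}$, where $d_x$ is the integer of Lemma \ref{introform}.
The cameral cover and a twist of $\cL$ define a $(W\times\Gm)$-bundle $Q$ on $\cX$.
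There is a natural extension
$$1\rightarrow S\rightarrow R\rightarrow W\times\Gm\rightarrow 1,$$
and we call a lift of $Q$ to an $R$-bundle a {\it cameral bundle}.
Each local type $\tau_x$ over $a(x)$ gives a model for such a lift near $x$.
The automorphism group $\cP_x$ of the model lies in $S(\C[[s]])$, and we let $\Gamma_x$ be the subgroup of those $\gamma\in\cP_x$ for which $h(s)^{-1}\gamma h(s)$ has no pole.
A {\it level structure} at $x$ is an isomorphism with the model, given up to $\Gamma_x$.

\begin{theorem}\label{main}
Let $a$ be transversal.
Then $\cM_a^\reg$ is the disjoint union of open and closed substacks $\cM_{a,\tau}$, indexed by the families of local types $\tau=(\tau_x)_{x\in D}$.
The stack $\cM_{a,\tau}$ is equivalent to the stack of cameral bundles of type $\tau$ with a level structure at each point of $D$.

Forgetting the level structures makes $\cM_{a,\tau}$ an \'etale locally trivial fibration over the stack $\cC_{a,\tau}$ of cameral bundles of type $\tau$.
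The fibre is $\prod_{x\in D}\cP_x/\Gamma_x$, and $\dim\cP_x/\Gamma_x=\sum_i\lfloor n_i(\tau_x)/2d_x\rfloor$.
\end{theorem}

We next determine which types occur, and how large the corresponding stacks are.

\begin{theorem}\label{existence}
Let $a$ be transversal.

(a) The stack $\cM_{a,\tau}$ is non-empty if and only if $Q$ has a lift of type $\tau$ to the finite extension $R/S^\circ$ of $W\times\Gm$.
In particular, every type occurs if $S$ is connected.

(b) The stack $\cM_{a,\tau}$ is smooth.
At a point with cameral bundle $P$ its dimension is
$$(g-1)\dim S+\sum_{x\in D}\sum_i\frac{n_i(\tau_x)}{2d_x}-\deg P(\Lie S).$$
The last term vanishes if $S$ is reductive.
\end{theorem}

If $S$ is diagonalizable, then $\cC_{a,\tau}$ is governed by a Prym variety of the cameral cover (Cor. \ref{prym}).
It is not enough for $\Lie S$ to be toral: for a grading of $\mathfrak{so}_7$ of order four with $S\cong{\rm O}_2$, a single generic fibre contains pieces of many different dimensions (Rk. \ref{examples}).

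In general we do not describe the non-regular points of $\cM_a$.
However, there are none if $\theta$ is {\it stable}, that is, if $V$ contains a closed orbit with finite stabilizer.
(These gradings are classified in \cite{rlyg}.)

\begin{theorem}\label{stable}
Suppose that $\theta$ is stable and $a$ is transversal.
Then $S$ is a finite abelian group, $\cM_a=\cM_a^\reg$, and $\cM_a$ has finitely many points.
If $\cM_{a,\tau}$ is non-empty, then
$$\sum_{(E,\varphi)\in\cM_{a,\tau}}\frac{1}{|{\rm Aut}(E,\varphi)|}=|S_\Pi|\cdot|S|^{2g-2}\prod_{x\in D}\frac{|S|}{|Z_K(y_x)|}.$$
Here $y_x\in\tau_x$, and $S_\Pi$ is the group of coinvariants for the monodromy group $\Pi\subset W$ of the cameral cover.
\end{theorem}

The proofs of these theorems involve no case-by-case analysis.
The use of the group scheme of regular centralizers follows Donagi-Gaitsgory \cite{dg} and Ng\^o \cite{ngo}, and the passage to an orbicurve is familiar from the theory of parahoric torsors \cite{bs}.
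The line $e+\C v$ is a graded slice of the kind used by Panyushev \cite{pan}, and $e+v$ is an analogue of the cyclic elements of Kostant \cite{kostant} and Springer \cite{springer}.

{\it Notation.}
The ground field is $\C$.
We write $k\cdot x$ for the adjoint action, $\fk=\g(0)$ for $\Lie(K)$, and $H^\circ$ for the identity component of an algebraic group $H$.
A line bundle is identified with its $\Gm$-bundle of frames.
If $P$ is a principal bundle and $Y$ is a representation of its structure group, then $P(Y)$ is the associated vector bundle.

\section{Preliminaries}

We use the following results of Vinberg \cite{vin,vin2}.
They apply equally to the $\theta$-stable Levi subgroups of $G$ and to their derived subgroups.

 - The semisimple and nilpotent parts $x_s,x_n$ of $x\in V$ lie in $V$, and $\pi(x)=\pi(x_s)$.
All Cartan subspaces are $K$-conjugate, and every semisimple element of $V$ lies in one.

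 - Restriction gives an isomorphism $\C[V]^K\rightarrow\C[\fc]^W$, and this is a polynomial ring.
Each fibre of $\pi$ has pure codimension $r$ and consists of finitely many orbits.

 - Any nilpotent $e\in V$ lies in an $\mathfrak{sl}_2$-triple whose semisimple member is in $\g(0)$ and whose third member is in $\g(-1)$.

Thus $x$ is regular if and only if $[\fk,x]$ has codimension $r$ in $V$, and each component of each fibre of $\pi$ contains a unique regular orbit.
Let $V^\diamond$ be the open set of regular elements at which $d\pi$ is surjective.
Since $\pi$ is flat, the local types are exactly the $K$-orbits in $V^\diamond$.

\begin{lemma}\label{smooth}
The morphism $K\times V^\diamond\rightarrow V^\diamond\times_BV^\diamond$, $(k,x)\mapsto(x,k\cdot x)$ is smooth.
In particular, the stabilizers form a smooth group scheme over $V^\diamond$.
\end{lemma}

\begin{proof}
The source and the target are smooth.
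By equivariance it suffices to prove that the differential is surjective at the points $(1,x)$.
The tangent space to the target at $(x,x)$ consists of the pairs $(y,y')$ with $y'-y\in\ker d\pi_x$.
But $[\fk,x]\subset\ker d\pi_x$, and both spaces have codimension $r$.
\end{proof}

\begin{rk}
(a) There is at least one local type over every point of $B$.
Indeed, $\pi$ has a section, by the work of Kostant and Rallis \cite{kr}, Panyushev \cite{pan}, Levy \cite{levy,levy2} and Reeder, Levy, Yu and Gross \cite{rlyg} on Kostant-Weierstrass sections.
The morphism $\pi$ is smooth along any section, so every fibre has a generically reduced component.

(b) If $m\leq 2$, then every regular element is in $V^\diamond$ \cite{kr}.
This fails in general.
Take the Coxeter grading of a simple adjoint group.
Then $K$ is a maximal torus, $V$ has coordinates $x_i$ indexed by the nodes of the extended Dynkin diagram, and $\pi=\prod x_i^{a_i}$, where the $a_i$ are the marks.
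A point at which only $x_i$ vanishes is regular and has stabilizer $\mu_{a_i}$, whereas $S$ is trivial.
If $a_i>1$, then $\pi$ is not smooth there, and the family of stabilizers is not flat.
\end{rk}

Let $L=Z_G(\fc)$, $\fl=\Lie(L)$, $M=Z_K(\fc)$ and $N=N_K(\fc)$.
By the maximality of $\fc$ we have $\fl(1)=\fc\oplus\fu$, where $\fc=\fz(\fl)(1)$ and $\fu=[\fl,\fl](1)$ consists of nilpotent elements.
Hence $M^\circ$ has a dense orbit $\fu^\circ$ in $\fu$.
It is stable under $N$ and under scalar multiplication.
Fix $u_0\in\fu^\circ$ and put
$$S=Z_M(u_0),\qquad R=\{(n,\sigma)\in N\times\Gm\mid\sigma\,n\cdot u_0=u_0\}.$$
Since $M^\circ$ is transitive on $\fu^\circ$, the homomorphism $R\rightarrow W\times\Gm$ is surjective.
Its kernel is $S$.
We let $K\times\Gm$ act on $V$, and $W\times\Gm$ on $\fc$, with $\Gm$ acting by scalars.

Let $\fc^\circ$ be the complement of the walls, let $B^\circ=B\setminus\Delta$, and let $V^\circ$ be the set of regular elements of $\pi^{-1}(B^\circ)$.
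The centralizer in $G$ of a semisimple element of $\g$ is connected.
Therefore $Z_G(c)=L$ for $c\in\fc^\circ$, and $W$ acts freely on $\fc^\circ$.

\begin{lemma}\label{generic}
The map $c\mapsto c+u_0$ induces an isomorphism $(K\times\Gm)\times^R\fc^\circ\rightarrow V^\circ$.
Moreover $V^\circ\subset V^\diamond$.
\end{lemma}

\begin{proof}
An element of the dense open set $\pi^{-1}(B^\circ)$ is conjugate to $c+n$ with $c\in\fc^\circ$ and $n\in\fu$.
The stabilizer of $c+n$ is $Z_M(n)$, so $c+n$ is regular if and only if $n\in\fu^\circ$.
Hence the map is well defined and surjective.

Suppose that $\sigma k\cdot(c+u_0)=c'+u_0$ with $c,c'\in\fc^\circ$.
Then $\sigma k\cdot c=c'$ and $\sigma k\cdot u_0=u_0$.
By the first equation $k$ normalizes $\fl$, and hence $\fc$.
Thus $(k,\sigma)\in R$, and the map is injective.
A bijective morphism of smooth irreducible complex varieties is an isomorphism.
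The last assertion holds because $\pi$ is \'etale on $\fc^\circ+u_0$.
\end{proof}

\section{Normal forms along the discriminant}\label{local}

Throughout this section $b\in\fc$ lies on exactly one wall $H$.
Let $G_H=Z_G(b)=Z_G(H)$ and $K_H=K\cap G_H$, with Lie algebras $\g_H$ and $\fk_H$.
Put $U=[\g_H,\g_H](1)$.

\begin{lemma}\label{levi}
(a) We have $\g_H(1)=H\oplus U$ and $\fc=H\oplus\C c_1$ for some $c_1\in U$.
The stabilizer $W_b$ of $b$ fixes $H$ pointwise and acts faithfully on $\C c_1$.

(b) Let $d=|W_b|$.
There is a $K_H$-invariant form $F$ of degree $d$ on $U$ with $F(tc_1)=t^d$.

(c) Let $q:H\times{\mathbb A}^1=\fc/W_b\rightarrow B$ be the natural map.
Then $\pi(y+x)=q(y,F(x))$ for $y\in H$ and $x\in U$.
Near $(b,0)$ the map $q$ is \'etale and $q^{-1}(\Delta)$ coincides with $H\times\{0\}$.
\end{lemma}

\begin{proof}
By maximality $\fz(\g_H)(1)$ is contained in $\fc$, and an element of $\fc$ is central in $\g_H$ if and only if it lies in $H$.
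This gives the two decompositions.
A representative of an element of $W_b$ lies in $G_H$, so it centralizes $H$ and preserves $\fc\cap U$.
This proves (a).

The line $\C c_1$ is a Cartan subspace of $U$, and its little Weyl group is contained in $W_b$.
Hence $t^d$ extends uniquely to a $K_H^\circ$-invariant $F$ on $U$.
By uniqueness $F$ is also invariant under $N\cap K_H$.
Since Cartan subspaces are conjugate we have $K_H=K_H^\circ(N\cap K_H)$, and (b) follows.

The two sides of the formula in (c) are $K_H^\circ$-invariant and agree on $\fc$, so they are equal.
The map $q$ is \'etale at $(b,0)$ because $W_b$ is the full stabilizer of $b$.
The last assertion holds because no other wall contains $b$.
\end{proof}

The next result contains Lemma \ref{introform}.

\begin{proposition}\label{form}
Let $\tau$ be a local type over $\pi(b)$.
There exist $e,v\in U$, with $e$ nilpotent, and a cocharacter $h:\Gm\rightarrow K_H$ coming from an $\mathfrak{sl}_2$-triple through $e$, such that:

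(i) $b+e\in\tau$, $h(s)\cdot e=s^2e$ and $h(s)\cdot v=s^{2-2d}v$,

(ii) $F(e+zv)=z$ and $U=[\fk_H,e+zv]\oplus\C v$ for all $z\in\C$,

(iii) $e+v=c_1+u_0$.
\end{proposition}

\begin{proof}
The $K$-orbits in the fibre over $\pi(b)$ correspond to the $K_H$-orbits of nilpotent elements $e\in U$, by $e\mapsto b+e$.
Since $\ad(b+e)$ is invertible on $[b,\g]$, we have
$$V/[\fk,b+e]=H\oplus U/[\fk_H,e].$$
By Lemma \ref{levi}(c), it follows that $b+e\in V^\diamond$ if and only if $[\fk_H,e]$ is a hyperplane in $U$ and $dF_e\neq 0$.

Choose $e$ with $b+e\in\tau$, and a graded $\mathfrak{sl}_2$-triple through $e$ in $[\g_H,\g_H]$.
Let $h$ be its cocharacter and $f\in\g(-1)$ its third member.
The centralizer of $f$ in $U$ is an $h$-stable complement to $[\fk_H,e]$.
It is therefore spanned by one vector $v$, of weight $-n$ say, where $n\geq 0$.
We scale $v$ so that $dF_e(v)=1$.
As $F$ is invariant and homogeneous of degree $d$,
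$$F(e+zv)=s^{2d}F(e+s^{-n-2}zv).$$
Comparing the terms linear in $z$ gives $n=2d-2$, and then all other terms vanish.
Thus $F(e+zv)=z$ and
\begin{equation}\label{scaling}
h(s)\cdot(e+s^{2d}zv)=s^2(e+zv).
\end{equation}
We have $U=[\fk_H,e+zv]+\C v$ for $z$ near $0$, hence for all $z$ by (\ref{scaling}).
The sum is direct, since $dF_{e+zv}$ vanishes on the first summand but not on $v$.
This proves (i) and (ii).

Let $y=e+v$.
We may conjugate $e$, $v$ and $h$ simultaneously by elements of $K_H$.
Since $F(y_s)=1$, we can arrange that $y_s=c_1$.
Then $y_n$ commutes with $\fc$, so $y_n\in\fu$.
For small $s\neq 0$ the element $b+s^2y=h(s)\cdot(b+e+s^{2d}v)$ is regular, and its semisimple part $b+s^2c_1$ lies in $\fc^\circ$.
By the proof of Lemma \ref{generic}, $y_n\in\fu^\circ$.
A final conjugation by an element of $M^\circ$ gives $y_n=u_0$.
\end{proof}

Fix such $e$, $v$ and $h$, and write $\mu=\mu_{2d}$.
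For $\xi\in\mu$ we have $h(\xi)\cdot(e+v)=\xi^2(e+v)$.
Hence $h(\xi)$ multiplies both $c_1$ and $u_0$ by $\xi^2$.
It also fixes $H$, so it lies in $N$ and normalizes $S$.
We obtain a homomorphism
\begin{equation}\label{rho}
\rho:\mu\rightarrow R,\qquad\rho(\xi)=(h(\xi),\xi^{-2}).
\end{equation}

From now on $s$ is a formal variable and $z=s^{2d}$.
For a $\C$-algebra $A$, put
\begin{align*}
\cP(A)&=\{\gamma\in S(A[[s]])\mid\gamma(\xi s)=h(\xi)\gamma(s)h(\xi)^{-1}\mbox{ for all }\xi\in\mu\},\\
\Gamma(A)&=\{\gamma\in\cP(A)\mid h(s)^{-1}\gamma h(s)\in K(A[[s]])\}.
\end{align*}
Let $\beta\in H[[z]]$ satisfy $\beta(0)=b$, and put $\varphi_\tau=\beta+e+zv\in V[[z]]$.
By (\ref{scaling}),
\begin{equation}\label{gauge}
h(s)\cdot\varphi_\tau=(\beta+s^2c_1)+s^2u_0.
\end{equation}
The main point of the next proposition is that conjugation by $h(s)$ introduces no poles on the centralizer of $\varphi_\tau$.

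\begin{proposition}\label{centralizer}
For any $A$, the map $k\mapsto h(s)kh(s)^{-1}$ is an isomorphism from the centralizer of $\varphi_\tau$ in $K(A[[z]])$ onto $\Gamma(A)$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma(A)$.
Then $h(s)^{-1}\gamma h(s)$ is unchanged by $s\mapsto\xi s$, so it lies in $K(A[[z]])$.
It centralizes $\varphi_\tau$ by (\ref{gauge}).

For the converse, consider the affine scheme
$$\cJ=\{(k,s)\in K_H\times{\mathbb A}^1\mid k\cdot(e+s^{2d}v)=e+s^{2d}v\}.$$
By Prop. \ref{form}(ii), the morphism $K_H\times{\mathbb A}^1\rightarrow U$, $(k,z)\mapsto k\cdot(e+zv)$ is smooth.
Since $F(k\cdot(e+zv))=z$, the inverse image of the line $e+\C v$ is the family of stabilizers over that line.
By base change, $\cJ$ is smooth over ${\mathbb A}^1$.
By (\ref{scaling}), $\Gm$ acts on $\cJ$ by
$$\sigma(k,s)=(h(\sigma)kh(\sigma)^{-1},\sigma^{-1}s).$$

We claim that the invariant morphism $(k,s)\mapsto h(s)kh(s)^{-1}$, defined for $s\neq 0$, extends to all of $\cJ$.
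Let $\psi\in\C[\cJ][s^{-1}]$ be the pull-back of a regular function on $K$, and let $n\geq 0$ be minimal such that $s^n\psi$ is regular.
Suppose that $n>0$.
Then $s^n\psi$ restricts to a non-zero function $\chi$ on the fibre over $s=0$, which is $Z_{K_H}(e)$.
This function satisfies
$$\chi(h(\sigma)kh(\sigma)^{-1})=\sigma^{-n}\chi(k).$$
But $Z_G(e)$ is contained in the parabolic subgroup defined by $h$.
So $h(\sigma)kh(\sigma)^{-1}$ has a limit in the closed subgroup $Z_{K_H}(e)$ as $\sigma\rightarrow 0$, and this forces $\chi(k)=0$ for all $k$.
The contradiction proves the claim.
For $s\neq 0$ the element $h(s)kh(s)^{-1}$ centralizes $H$ and $c_1+u_0$.
Hence the extended morphism maps $\cJ$ into $S$.

Now let $k\in K(A[[z]])$ centralize $\varphi_\tau$, and put $\gamma=h(s)kh(s)^{-1}$.
Since $\beta+s^2c_1$ is a $\C((s))$-point of $\fc^\circ$, equation (\ref{gauge}) and Lemma \ref{generic} show that $\gamma\in S(A((s)))$.
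In particular $k$ is a point of the closed subgroup $K_H$, so it centralizes $\beta$ and $e+zv$ separately.
Thus $(k,s)\in\cJ(A[[s]])$, and $\gamma\in S(A[[s]])$ by the claim.
The other conditions defining $\Gamma(A)$ hold by construction.
\end{proof}

Let $\fs=\Lie(S)$.
The exponents $n_i$ of $\tau$ are the weights of $h$ on $\fz_\fk(b+e)=\fz_{\fk_H}(e)$.

\begin{lemma}\label{exponents}
There is a basis $\{y_i\}$ of $\fs$ such that $h(\xi)\cdot y_i=\xi^{n_i}y_i$ for $\xi\in\mu$, and
$$\Lie(\Gamma)=\bigoplus_i s^{n_i}\C[[z]]\,y_i.$$
The quotient $\cP/\Gamma$ is a smooth variety of dimension $\sum_i\lfloor n_i/2d\rfloor$.
\end{lemma}

\begin{proof}
Let $Y$ be the kernel of $\ad(e+zv):\fk_H[z]\rightarrow U[z]$.
This map has constant rank by Prop. \ref{form}(ii).
So $Y$ is a free $\C[z]$-module, with fibre $\fz_{\fk_H}(e)$ at $z=0$ and fibre $\fs$ at $z=1$.
Grade $\g[z]$ by the weights of $h$, giving $z$ degree $2d$.
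Then $e+zv$ is homogeneous, so $Y$ has a homogeneous basis $\{Y_i(z)\}$, with $Y_i$ of degree $n_i$.
Put $y_i=Y_i(1)$.
Then $h(s)\cdot Y_i(s^{2d})=s^{n_i}y_i$, and the first assertion follows from Prop. \ref{centralizer}.

Choose a faithful representation of $K$ in which $h$ is diagonal.
One sees that $\Gamma$ is closed in $\cP$, and contains all elements of $\cP$ which are trivial modulo a sufficiently high power of $s$.
Hence $\cP/\Gamma$ is a homogeneous space of a linear algebraic group.
The Lie algebra of $\cP$ is $\bigoplus_i s^{\bar n_i}\C[[z]]y_i$, where $\bar n_i$ is the remainder of $n_i$ on division by $2d$.
This gives the dimension.
\end{proof}

\section{Cameral bundles}

By Lemma \ref{levi}(c), $\Delta$ is smooth at the image of any point which lies on exactly one wall.
The remaining points of $\Delta$ form a closed subset of codimension at least two in $B$.

\begin{definition}\label{transversal}
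A section $a$ of $B_\cL$ is {\bf transversal} if it meets the discriminant only at images of points lying on exactly one wall, and meets it transversally there.
\end{definition}

We have $B_\cL\cong\bigoplus_i\cL^{d_i}$, where the $d_i$ are the degrees of $W$.
If this bundle is generated by its global sections, then a general section is transversal by Bertini's theorem.
This applies to the canonical bundle when $g\geq 2$.

Fix a transversal section $a$, and let $X^\circ=X\setminus D$.
The {\it cameral cover} $p:\tilde X\rightarrow X$ is the pull-back of $\fc\otimes\cL\rightarrow B_\cL$ along $a$.
For each $x\in D$, choose a trivialization of $\cL$ near $x$ and a point $b\in\fc$ over $a(x)$, and use the notation of Sect. \ref{local}.
Since $q$ is \'etale at $(b,0)$ and $a$ is transversal, on the formal disc at $x$ we have
$$a=q(\beta(z),z),$$
where $z$ is a local parameter and $\beta\in H[[z]]$ has constant term $b$.
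Thus $\tilde X$ is given near $b$ by the equation $t^d=z$.
In particular it is smooth.

Let $\cX\rightarrow X$ be the root stack of order $2d_x$ at each $x\in D$.
Let ${\mathfrak p}_x$ be the reduced point over $x$, a divisor of degree $1/2d_x$.
The $W$-bundle $p^{-1}(X^\circ)$ extends to a $W$-bundle on $\cX$.
Together with the line bundle $\cL(-2\sum_{x\in D}{\mathfrak p}_x)$ it defines a $(W\times\Gm)$-bundle $Q$ on $\cX$.

\begin{definition}
A {\bf cameral bundle} is an $R$-bundle $P$ on $\cX$ together with an isomorphism $P/S\cong Q$.
\end{definition}

We use the same term for bundles on a scheme or stack mapping to $\cX$.
Away from $D$ there is no difference between cameral bundles and regular Higgs bundles.

\begin{lemma}\label{open}
For any scheme $Y$ over $X^\circ$, the groupoid of regular Higgs bundles on $Y$ with invariant $a$ is equivalent to the groupoid of cameral bundles on $Y$.
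The equivalence is compatible with base change.
\end{lemma}

\begin{proof}
The pair $(\cL,a)$ defines a morphism from $Y$ to the quotient stack $[B^\circ/\Gm]=[\fc^\circ/(W\times\Gm)]$.
The underlying $(W\times\Gm)$-bundle is $Q$.
A regular Higgs bundle with invariant $a$ is a lift of this morphism to $[V^\circ/(K\times\Gm)]$, which equals $[\fc^\circ/R]$ by Lemma \ref{generic}.
Since $R$ acts on $\fc^\circ$ through $W\times\Gm$, such a lift is the same as a lift of $Q$ to an $R$-bundle.
\end{proof}

We now attach two local models to a local type $\tau_x$ over $a(x)$.
The first is the Higgs bundle ${\mathcal H}_x$ on $\Spec\C[[z]]$ which consists of the trivial $K$-bundle and the field $\varphi_{\tau_x}=\beta+e+zv$.
It is regular, and it has invariant $a$ by Lemma \ref{levi}(c).

The second is a cameral bundle on the formal neighbourhood $\cX_x=[\Spec\C[[s]]/\mu]$ of ${\mathfrak p}_x$.
Any homomorphism $\lambda$ from $\mu$ to an algebraic group defines a principal bundle on $\cX_x$.
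Our convention is that sections of an associated vector bundle are functions satisfying $y(\xi s)=\lambda(\xi)y(s)$.
The arc $\beta+s^2c_1$ in $\tilde X$ and the generator $s^2$ of $\cL(-2{\mathfrak p}_x)$ identify $Q$ with the bundle defined by $\xi\mapsto(h(\xi)M,\xi^{-2})$.
Hence the homomorphism $\rho$ of (\ref{rho}) defines a cameral bundle $P_x$ on $\cX_x$.
Its automorphism group is the group $\cP$ of Sect. \ref{local}, which we now denote by $\cP_x$.
Similarly we write $\Gamma_x$ for $\Gamma$.

Over the punctured disc, Lemma \ref{open} takes $P_x$ to the Higgs bundle with field $(\beta+s^2c_1)+s^2u_0$.
By (\ref{gauge}), the gauge transformation $h(s)$ identifies this with the restriction of ${\mathcal H}_x$.
By Prop. \ref{centralizer}, the same identification takes the automorphism group of ${\mathcal H}_x$ onto $\Gamma_x\subset\cP_x$.

\begin{definition}
A family $P$ of cameral bundles over $\Spec A$ is {\bf of type $\tau$} if, for each $x\in D$, its restriction to $[\Spec A[[s]]/\mu]$ is isomorphic to $P_x$ \'etale locally on $\Spec A$.
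Such isomorphisms then form a $\cP_x$-torsor over $\Spec A$.
A {\bf level structure} at $x$ is a reduction of this torsor to $\Gamma_x$.
\end{definition}

\begin{lemma}\label{rigid}
Let $(E,\varphi)$ be a family of Higgs bundles over $\Spec A$ with invariant $a$, and let $x\in D$.

(a) The differential of $\pi$ is surjective at all values of $\varphi$ at $x$.

(b) Suppose that $\varphi$ is regular.
Then the orbit of $\varphi(x)$ is a local type $\tau_x$, which is locally constant on $\Spec A$.
The restriction of $(E,\varphi)$ to $\Spec A[[z]]$ is isomorphic to ${\mathcal H}_x$ \'etale locally on $\Spec A$.
\end{lemma}

\begin{proof}
For (a) we may assume that $A$ is an algebraically closed field, and that $\varphi(x)=b+n$ with $n\in U$ nilpotent.
Since $\pi(y+n)=\pi(y)$ for $y\in H$, the image of $d\pi_{b+n}$ contains the tangent space to $\Delta$.
It also contains the derivative of $a=\pi(\varphi)$ at $x$, which is transversal to $\Delta$.

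For (b), we may trivialize $E$ over $A[[z]]$ after an \'etale base change.
By (a), $\varphi$ is then an $A[[z]]$-point of $V^\diamond$.
The fibre of $V^\diamond$ over $a(x)$ is smooth, and is the disjoint union of the local types, each of which is open in it.
After a further \'etale base change we may therefore assume that $\varphi\equiv\varphi_{\tau_x}$ modulo $z$.
By Lemma \ref{smooth}, the scheme of those $k\in K$ which satisfy $k\cdot\varphi_{\tau_x}=\varphi$ is smooth and affine over $A[[z]]$.
It has a section modulo $z$, and hence a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{rigid}(b) gives the decomposition of $\cM_a^\reg$ into the substacks $\cM_{a,\tau}$.
Fix $\tau$, and define a groupoid ${\mathcal G}(A)$ as follows.
An object is a cameral bundle $P^\circ$ on $X^\circ\times\Spec A$, together with isomorphisms $\iota_x:P_x\rightarrow P^\circ$ over $\Spec A((z))$ for all $x\in D$.
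A morphism $(P^\circ,\iota)\rightarrow(P'^\circ,\iota')$ is an isomorphism $\alpha:P^\circ\rightarrow P'^\circ$ such that $(\iota'_x)^{-1}\alpha\,\iota_x\in\Gamma_x(A)$ for all $x$.

By the theorem of Beauville and Laszlo \cite{bl}, bundles given on $X^\circ\times\Spec A$ and on the formal discs can be glued uniquely along isomorphisms over the punctured discs, and so can their sections and morphisms.
Regard $P^\circ$ as a Higgs bundle by Lemma \ref{open}, and glue it to the ${\mathcal H}_x$ by means of the $\iota_x$.
This gives a functor ${\mathcal G}(A)\rightarrow\cM_{a,\tau}(A)$.
It is fully faithful, because the automorphism group of ${\mathcal H}_x$ is $\Gamma_x$.
By Lemma \ref{rigid}(b), every object is in its essential image \'etale locally on $\Spec A$.
Hence $\cM_{a,\tau}$ is the stack associated to ${\mathcal G}$.

We can instead glue $P^\circ$ to the $P_x$.
(Near ${\mathfrak p}_x$ the orbicurve is the quotient of a curve by $\mu$, and we glue equivariantly on that curve.)
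The result is a cameral bundle on $\cX\times\Spec A$ with given local isomorphisms to the $P_x$, and these define level structures.
As $\Gamma_x\subset\cP_x$, this is a fully faithful functor from ${\mathcal G}(A)$ to cameral bundles of type $\tau$ with level structures.
It is locally essentially surjective by definition.
The two stacks in the theorem are therefore equivalent.

Once an isomorphism with $P_x$ has been chosen, a level structure at $x$ is a point of $\cP_x/\Gamma_x$.
The remaining assertions follow from Lemma \ref{exponents}.
\end{proof}

\section{The generic fibre}

We continue to assume that $a$ is transversal.
Let $(E,\varphi)$ be a point of $\cM_{a,\tau}$, and let $J$ be its group scheme of automorphisms over $X$.
By Lemma \ref{smooth}, $J$ is smooth and affine.
By the same lemma, the scheme of isomorphisms from $(E,\varphi)$ to any family of type $\tau$ over $\Spec A$ is smooth over $X\times\Spec A$.
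It has non-empty fibres, since the two Higgs fields take values in the same orbit at every point.
It is therefore a $J$-torsor.
Conversely, $(E,\varphi)$ can be twisted by any $J$-torsor.
Hence
\begin{equation}\label{bun}
\cM_{a,\tau}\cong{\rm Bun}_J,
\end{equation}
the stack of $J$-torsors on $X$.

\begin{proof}[Proof of Theorem \ref{existence}]
(a) By a lift of type $\tau$ we mean an $R/S^\circ$-bundle $\bar P$ lifting $Q$ which is isomorphic, as a lift, to $P_x/S^\circ$ on each $\cX_x$.
The condition is necessary by Theorem \ref{main}.

Conversely, suppose that $\bar P$ is given.
The fields $\C(X)$ and $\C((z))$ are perfect and of dimension at most one.
Over such a field, torsors under connected linear groups are trivial, and torsors lift along surjective homomorphisms of linear groups.
(These are theorems of Steinberg and Springer, see \cite[III.2.3--2.4]{serre}.)
Thus $\bar P$ lifts to an $R$-bundle on a dense open subset of $X^\circ$.
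It also lifts on the formal neighbourhood of each remaining point: at $x\in D$ we use $P_x$, and at any other point $\bar P$ is trivial on the formal disc.
On a punctured disc the isomorphisms between two lifts of $\bar P$ form a torsor under a form of $S^\circ$, so such an isomorphism exists.
Gluing gives a cameral bundle of type $\tau$, and we apply Theorem \ref{main}.

(b) The stack ${\rm Bun}_J$ is smooth \cite[Prop. 1]{heinloth}.
Its dimension at the trivial torsor is
$$-\chi(X,\Lie J)=(g-1)\dim S-\deg\Lie J.$$
By Prop. \ref{centralizer} and Lemma \ref{exponents}, the pull-back of $\Lie J$ to $\cX$ is a subsheaf of $P(\fs)$, with elementary divisors $s^{n_i}$ at ${\mathfrak p}_x$.
Hence $\deg\Lie J=\deg P(\fs)-\sum_x\sum_in_i(\tau_x)/2d_x$, as required.
Finally, an automorphism of a reductive group has determinant $\pm 1$ on the Lie algebra.
So $\deg P(\fs)=0$ if $S$ is reductive.
\end{proof}

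Suppose that $S$ is diagonalizable.
This is the case if $V$ contains a regular semisimple element of $\g$, since $L$ is then a torus.
By rigidity of diagonalizable groups, $R$ acts on $S$ through $W$.
Let ${\mathcal S}=(p_*S)^W$ be the group scheme over $X$ of $W$-equivariant maps from $\tilde X$ to $S$.

\begin{corollary}\label{prym}
If $S$ is diagonalizable, then each non-empty $\cC_{a,\tau}$ is a torsor under the Picard stack ${\rm Bun}_{\mathcal S}$, which does not depend on $\tau$.
The identity component of $H^1(X,{\mathcal S})$ is isogenous to the Prym variety $((X_*(S)\otimes{\rm Pic}^0\tilde X)^W)^\circ$.
\end{corollary}

\begin{proof}
The group scheme over $X$ of automorphisms of any cameral bundle is ${\mathcal S}$.
(At a point of $D$, note that $h(-1)\in S$, so the elements of $\cP_x$ are functions of $t=s^2$.)
The scheme of isomorphisms between two cameral bundles of type $\tau$ is smooth over $X$, being locally the fixed locus of a finite group in a Weil restriction of an $S$-torsor.
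Its fibres are non-empty, so it is an ${\mathcal S}$-torsor.
The same holds in families, which gives the first statement.
For the second, pull-back and norm are homomorphisms between $H^1(X,{\mathcal S})$ and $H^1(\tilde X,S)^W$, and both of their composites are multiplication by $|W|$.
\end{proof}

We turn to stable gradings.
Here generic elements of $V$ are semisimple and have finite stabilizer, so $\fu=0$ and $S=M$ is finite.

\begin{lemma}\label{jacobian}
If $\theta$ is stable, then every point of $V$ at which $d\pi$ is surjective is regular.
\end{lemma}

\begin{proof}
Let $k_1,\ldots,k_l$ be a basis of $\fk$, so that $\dim V=l+r$.
Let $f_1,\ldots,f_r$ generate $\C[V]^K$.
Put
$$\omega(x)=[k_1,x]\wedge\ldots\wedge[k_l,x]\in\Lambda^lV\cong\Lambda^rV^*.$$
Then $\omega(x)\neq 0$ if and only if $x$ is regular, and in that case $\omega(x)$ spans the top exterior power of the annihilator of $[\fk,x]$.
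Hence $df_1\wedge\ldots\wedge df_r=\psi\omega$ for a regular function $\psi$ on the set of regular elements.

As $\fu=0$, all non-regular elements lie over $\Delta$.
They are also nowhere dense in each fibre of $\pi$, so they form a subset of codimension at least two in $V$.
Thus $\psi$ is a polynomial, and the identity holds on all of $V$.
Wherever its left-hand side is non-zero, so is $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We have $\fl(0)=0$.
An automorphism of finite order of a non-zero semisimple Lie algebra has non-zero fixed points, so $L$ is a torus and $S$ is abelian.
A Higgs field with invariant $a$ is regular on $X^\circ$ because $\fu=0$.
It is regular at the points of $D$ by Lemmas \ref{rigid}(a) and \ref{jacobian}.
Hence $\cM_a=\cM_a^\reg$.

The group scheme $J$ in (\ref{bun}) is now \'etale and commutative.
It defines a constructible sheaf which is locally constant with fibre $S$ on $X^\circ$, and which has stalk $Z_K(y_x)$ at $x\in D$.
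So $\cM_{a,\tau}$ has finitely many points, and the sum in the theorem is $|H^1(X,J)|/|H^0(X,J)|$.
Multiplicativity of the Euler characteristic gives
$$\frac{|H^0(X,J)|\,|H^2(X,J)|}{|H^1(X,J)|}=|S|^{2-2g-|D|}\prod_{x\in D}|Z_K(y_x)|.$$
Since $H^2(X,J)=H^2_c(X^\circ,J)\cong S_\Pi$, the formula follows.
\end{proof}

\begin{rk}\label{examples}
(a) If $m=1$, then $S$ is a maximal torus, $d=2$ and the only non-zero exponent is $2$.
So $\cP_x/\Gamma_x$ is finite, in agreement with \cite{dg}.
For the inner involution of $\SL_3$ we have $S=\Gm$ and $d=2$, and the exponent is $4$.
Each branch point then contributes a one-dimensional space of level structures; compare \cite{pn}.

(b) Let $\theta$ be an inner automorphism of $\GL_n$ of order $m\geq 2$.
Then $V$ is the space of representations of a cyclic quiver, with dimension vector $(l_0,\ldots,l_{m-1})$ say, and $r=\min l_j$.
Suppose that $r>0$ and that the minimum is attained at $k$ vertices.
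In the usual coordinates on $\fc$, the walls are $t_i=\zeta^jt_{i'}$ and $t_i=0$.
Over a wall of the first kind there is one local type.
Over a wall of the second kind, $U$ is the space of representations of dimension $(l_j-r+1)_j$, and $F$ is the trace of the product of all the arrows.
This trace factors into $k$ distinct irreducible polynomials, one for each path between consecutive vertices of dimension one.
There are therefore $k$ local types.
The group $S$ is the automorphism group of a representation of the quiver, so it is connected.
By Theorem \ref{existence}, $\cM_a^\reg$ is the disjoint union of $k^{mr\deg\cL}$ non-empty stacks $\cM_{a,\tau}$.

(c) Let $G=\SO_7$, and let $\theta$ be conjugation by an element whose eigenvalues $1,i,-1,-i$ have multiplicities $3,1,2,1$.
Then $K=\SO_3\times\Gm\times\SO_2$ and $V=\C^3\oplus\C^2$, with $\Gm$ acting by opposite weights on the two summands.
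The quotient map is $\pi(y,w_+,w_-)=(y,y)w_+w_-$, so $d=4$.
We have $\fu=0$ and $S\cong{\rm O}_2$.
There are three local types over $0$.
The one in the component $(y,y)=0$ has exponent $4$, and the other two have exponent $0$.

Let $D_1\subset D$ be the set of points at which $\tau$ is of the first kind.
Then $D_1$ is the divisor of $(y,y)$, so $|D_1|$ is even.
Conversely, suppose that ${\mathcal O}(D_1)\cong{\mathcal N}^2$.
We can take the $\SO_3$-bundle ${\mathcal N}\oplus{\mathcal O}\oplus{\mathcal N}^{-1}$ and $y=(\delta,0,1)$, where $\delta$ has divisor $D_1$.
The $\SO_2$-bundle is then determined by the divisor of $w_+$.
Thus every $\tau$ with $|D_1|$ even occurs, and by Theorem \ref{existence}(b)
$$\dim\cM_{a,\tau}=g-1+|D_1|/2.$$
The regular locus of a generic fibre is therefore not equidimensional when $\deg\cL>0$, although the centralizer of $\fc$ in $\g(0)$ is abelian.
\end{rk}

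\end{document}
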